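\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\rk}{{\rm rk}(F)}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Ad}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\newcommand{\wt}[1]{\langle #1 \rangle}
\newcommand{\lren}{\log^{\rm ren}(\det{}'\Delta_{\Psi_n}^{F_n})}
\DeclareMathOperator{\Tr}{Tr}
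\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}

\title{Determinants of graph Laplacians on square-tiled surfaces:\\ the exact constant and the expansion to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Psi$ be a surface glued from unit squares and carrying a flat unitary vector bundle, and let $\Psi_n$ be its discretization of mesh $1/n$. We prove that the log-determinant of the graph Laplacian of $\Psi_n$ has an asymptotic expansion to all orders in fractional powers of $1/n$, and we evaluate every term larger than $n^{-2}$. The lattice constants of cones and corners, whose existence was conjectured by Finski and proved by Izyurov--Khristoforov, are explicit multiples of $\log 2$. The next terms are given by the scattering matrix of $\Psi$.

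As an application, we find the sharp rate of convergence to the zeta-regularized determinant. For the number of spanning trees of an $L$-shape, it is $n^{-4/3}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the determinant of the graph Laplacian on finer and finer discretizations of a flat surface. By Kirchhoff's theorem, the product $\det{}'$ of the non-zero eigenvalues of this operator is the number of spanning trees times the number of vertices. After a twist by a flat unitary bundle of small rank, it counts weighted cycle-rooted spanning forests, see \cite{Fin} and the references there.

For rectangles and tori, Duplantier--David \cite{DD} found the zeta-regularized determinant in the constant term of the asymptotics. Kenyon \cite{Ken} studied simply connected rectilinear polygons. Finski \cite[Theorem 1.2]{Fin} related the two determinants on any square-tiled half-translation surface, up to an undetermined sequence $CA_n$ depending on the angles of the cones and corners. He conjectured that this sequence converges, and Izyurov--Khristoforov \cite{IK} proved it. This left open the value of the limit, the true speed of convergence, and the form of the further terms. We answer these three questions.

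We now describe the setting. Let $\Psi$ be a compact connected surface, obtained from finitely many unit squares by gluing some pairs of sides isometrically. Each remaining side belongs either to the Neumann boundary $\partial_N\Psi$ or to the Dirichlet boundary $\partial_D\Psi$. We write $A(\Psi)$ for the area and put $b(\Psi) := |\partial_N\Psi| - |\partial_D\Psi|$. The corners of the squares are the \emph{vertices} of $\Psi$, and the angle $\angle(P)$ at a vertex $P$ can be any positive multiple of $\pi/2$. Let $F$ be a flat unitary vector bundle over the complement of the vertices. Its monodromy around an interior vertex $P$ is denoted by $U_P$. In \cite{Fin}, one has $\partial_D\Psi = \emptyset$, all $U_P$ are trivial, and the interior angles are multiples of $\pi$.

Cut each square into $n^2$ equal cells. The graph $\Psi_n$ has a vertex at the center of each cell and an edge across each side of a cell which is not on $\partial\Psi$. Restricting $F$ gives a bundle $F_n$ with parallel transports $\phi_{v'v}$ along the edges. The Laplacian $\Delta_{\Psi_n}^{F_n}$ is the Hermitian matrix of the quadratic form
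\begin{equation}\label{eq_form}
\sum_{(v,v') \in E(\Psi_n)} |f(v) - \phi_{v'v}f(v')|^2 + 2\sum_{v} D(v)\,|f(v)|^2,
\end{equation}
where $D(v)$ is the number of sides of the cell of $v$ lying on $\partial_D\Psi$. Thus sections are reflected evenly across $\partial_N\Psi$ and oddly across $\partial_D\Psi$.

Let $\Delta_\Psi^F$ be the Friedrichs Laplacian, associated with $\int|\nabla f|^2$ on the $H^1$-sections vanishing on $\partial_D\Psi$. Let $\zeta_\Psi^F$ be its zeta function and $\det{}'\Delta_\Psi^F := \exp(-(\zeta_\Psi^F)'(0))$. The kernels of $\Delta_\Psi^F$ and $\Delta_{\Psi_n}^{F_n}$ consist of flat sections and have the same dimension $h$. With $G$ the Catalan constant, we set, following \cite{Fin},
\begin{multline}\label{eq_ren}
\lren := \log\det{}'\Delta_{\Psi_n}^{F_n} - \frac{4G}{\pi}\rk A(\Psi)n^2 \\ - \frac{\log(\sqrt2-1)}{2}\rk\, b(\Psi) n + 2\zeta_\Psi^F(0)\log n.
\end{multline}

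Two numbers describe the constant term. The first one is the Euler characteristic
\begin{equation}\label{eq_chi}
\chi(\Psi,F) := \rk\Big(\chi(\Psi) - \frac{N_{DN}}{2}\Big) - \sum_{P \notin \partial\Psi}{\rm rk}(U_P - 1),
\end{equation}
where $N_{DN}$ is the number of vertices at which the boundary condition changes. The second one is $c(\Psi,F) := \sum_P c_P$, where, for $\theta = \angle(P)$,
\begin{equation}\label{eq_cP}
c_P := -\frac{\rk\,\theta}{24\pi} + \frac{\pi}{\theta}\cdot
\begin{cases}
\sum_\lambda(\lambda^2 - \lambda + \frac16), & \text{if } P \notin \partial\Psi,\\
\rk/24, & \text{if } P \in \partial\Psi \text{ and the condition does not change},\\
-\rk/48, & \text{if } P \in \partial\Psi \text{ and the condition changes}.
\end{cases}
\end{equation}
Here $e^{2\pi\imun\lambda}$, $\lambda \in [0,1)$, runs over the eigenvalues of $U_P$. This is the constant term of the heat trace: our proof will recover the identity $c(\Psi,F) = \zeta_\Psi^F(0) + h$.

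The \emph{link} of $P$ is the circle or interval, of length $\angle(P)$, formed by the directions at $P$. It inherits the bundle and the boundary conditions. The \emph{exponents} at $P$ are the numbers $\nu \geq 0$ such that $\nu^2$ is an eigenvalue of the Laplacian of the link. We denote by $\Ex \subset [0,\infty)$ the set of all finite sums of the number $2$ and of the numbers $2\nu$, where $\nu$ is an exponent at some vertex. This set is locally finite and contains $0$. In the setting of \cite{Fin}, it is generated by $2$, by $4\pi/\angle(P)$ for the cones, and by $2\pi/\angle(P)$ for the corners. Our main result is proved in Section \ref{sect_main_proof}.

\begin{thm}\label{thm_main}
There are real numbers $d_\alpha$, $\alpha \in \Ex\setminus\{0\}$, such that for any $N > 0$, as $n \to \infty$,
\begin{multline}\label{eq_main}
\lren = \log\det{}'\Delta_\Psi^F + \big(\chi(\Psi,F) - 5c(\Psi,F)\big)\log 2 \\ + \sum_{\alpha \in \Ex,\ 0<\alpha<N} d_\alpha n^{-\alpha} + O(n^{-N}).
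\end{multline}
\end{thm}

\begin{rem}
a) In the setting of \cite{Fin}, the Gauss--Bonnet formula shows that a cone, respectively a corner, of angle $\theta$ contributes to the constant term $\rk$ times
\[
\Big(1 - \frac{5\pi}{6\theta} - \frac{7\theta}{24\pi}\Big)\log 2, \qquad \text{respectively} \qquad \Big(\frac12 - \frac{5\pi}{24\theta} - \frac{7\theta}{24\pi}\Big)\log 2.
\]
So $\lim CA_n$ is the sum of these numbers over the cones and the non-right corners. A right angle gives the known value $-\frac{1}{16}\log 2$ of \cite{DD}, which our proof does not use. A concave corner gives $-\frac{11}{144}\log 2$, and the tip of a slit gives $-\frac{3}{16}\log 2$.

b) No term $n^{-\alpha}\log n$ with $\alpha>0$ occurs, although the exponents are often in resonance.
\end{rem}

Next, we compute all the $d_\alpha$ with $\alpha < 2$. Choose an orthonormal eigenbasis on each link, and let $Y_1, Y_2, \ldots$ be the finite list of all its members, over all vertices, whose exponents $\nu_i$ lie in $(0,1)$. Let $P_i$ be the vertex of $Y_i$, and let $r$ denote the distance to a vertex. There is a harmonic section $u_i$ on $\Psi$, satisfying the boundary conditions, which has finite energy after subtraction of $(2\nu_i)^{-1/2}r^{-\nu_i}Y_i$ near $P_i$. It is unique up to a flat section. Near $P_j$, its component along $Y_j$ has the form
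\[
(2\nu_j)^{-1/2}\big(\delta_{ij}\,r^{-\nu_j} + S_{ji}\,r^{\nu_j}\big).
\]
The Hermitian matrix $S$ is the \emph{scattering matrix} at zero energy, as studied on closed surfaces by Hillairet--Kokotov \cite{HK}. It does not involve the lattice, which enters only through the diagonal matrix
\begin{equation}\label{eq_eps}
\eps_n := {\rm diag}\Big(\frac{\Gamma(1+\nu_i)}{\Gamma(1-\nu_i)}\,(8n^2)^{-\nu_i}\Big).
\end{equation}

\begin{thm}\label{thm_second}
As $n \to \infty$, we have
\begin{multline}\label{eq_second}
\lren = \log\det{}'\Delta_\Psi^F + \big(\chi(\Psi,F) - 5c(\Psi,F)\big)\log 2 \\ + \log\det(1 - \eps_nS) + O(n^{-2}).
\end{multline}
\end{thm}

In Section \ref{sect_rate}, we deduce the following two statements.

\begin{cor}\label{cor_rate}
Let $\nu_*$ be the minimum of $1$ and of all the positive exponents. Then $\lren$ differs from its limit by $O(n^{-2\nu_*})$.

This is sharp for every corner of angle greater than $\pi$ and every cone of angle greater than $2\pi$. Namely, let $\Psi$ consist of $\kappa \geq 3$ squares around a boundary vertex, respectively of $\kappa \geq 5$ squares around an interior vertex, with Neumann conditions and trivial $F$. Then the difference is asymptotic to $-Cn^{-4/\kappa}$, respectively $-Cn^{-8/\kappa}$, with $C > 0$.
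\end{cor}

In particular, no power of $n$ bounds the error for all surfaces at once.

\begin{cor}\label{cor_polygon}
Let $\Omega \subset \comp$ be a simple rectilinear polygon with integer vertices and $l$ concave corners, and let $\Delta_\Omega$ be its Neumann Laplacian. The logarithm of the number of spanning trees of $\Omega_n$ is
\begin{multline*}
\frac{4G}{\pi}A(\Omega)n^2 + \frac{\log(\sqrt2-1)}{2}|\partial\Omega|\,n - \Big(\frac12 + \frac{l}{18}\Big)\log n + \log\frac{\det{}'\Delta_\Omega}{A(\Omega)} \\
- \Big(\frac14 + \frac{5l}{36}\Big)\log 2 - \frac{\Gamma(5/3)}{4\,\Gamma(1/3)}\Tr[S]\,n^{-4/3} + O(n^{-2}).
\end{multline*}
For the $L$-shape made of three squares, $\Tr[S] > 0$.
\end{cor}

For explicit formulas for the continuous determinant of a polygon, see Kalvin \cite{Kal}.

Let us compare these results with earlier ones. The closest is the theorem of Izyurov--Khristoforov \cite[Theorem 1.1]{IK}. It gives the asymptotics up to $o(1)$, with vertex constants expressed as integrals of lattice heat kernels, and its authors note that the error can be improved to $O(n^{-\rho})$ for some $\rho>0$. For planar polygons with Dirichlet conditions, Greenblatt \cite{Gre} obtained the error $O(n^{-2/7}(\log n)^{23/14})$, again without evaluating the corner constants. By planar duality, Corollary \ref{cor_polygon} computes his determinant for simple rectilinear polygons. To our knowledge, expansions to all orders were available only when the spectrum is explicit, see for example \cite{IzK}. On the other hand, \cite{IK} allows other lattices and \cite{Gre} allows other slopes, and we do not treat these. Nor do we give a closed formula for $d_\alpha$ when $\alpha \geq 2$.

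Our proof adds a mass to the Laplacian and solves the problem exactly on the infinite discrete cone. The spectrum in Proposition \ref{prop_diag} is not new. It is that of the corner transfer matrix of the Gaussian model, see Peschel--Chung \cite{PC}, and Budd \cite{Budd} obtained it rigorously, in another form, in his enumeration of walks by winding angle. Fractional corrections coming from cones were predicted in the physics of entanglement by Cardy--Calabrese \cite{CC}, and derived from corner transfer matrices for infinite spin chains in \cite{CCP}. We go on to expand the resolvent of the cone, transplant it to $\Psi$, and remove the mass by analytic continuation. Fixing a constant by sending the mass to infinity is an idea of Burghelea--Friedlander--Kappeler \cite{BFK}. Theorem \ref{thm_second} rests on modelling a small perturbation by a self-adjoint extension, a principle familiar from singularly perturbed domains \cite{Naz}.

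The plan of the paper is as follows. In Section \ref{sect_asymp}, we prove the results above modulo three statements. In Section \ref{sect_glue}, we pass from the cones to the surface. In Section \ref{sect_cone}, we carry out the Fourier analysis on the discrete cone.

\textbf{Notation.} We write $\nat = \{0,1,\ldots\}$. On graphs of mesh $1/n$, the scalar product is $\scal{f}{f'} = n^{-2}\sum_v\scal{f(v)}{f'(v)}$, and sections over a surface are restricted to the graph without change of notation. The trace in a fiber is denoted by $\tr$. Estimates are meant for $n$ large enough, with a threshold which may depend on the order of the estimate but not on its variables.

\section{Asymptotics of the discrete determinant}\label{sect_asymp}

In Section \ref{sect_cont}, we collect the facts that we need about the continuous operators. In Section \ref{sect_tame}, we give rules for handling expansions with parameters. Sections \ref{sect_main_proof} and \ref{sect_rate} contain the proofs of the main results.

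\subsection{Determinants and the scattering matrix}\label{sect_cont}

Let $C_P$ be the infinite cone over the link of $P$, with the induced bundle and boundary conditions. It is a union of $\kappa = 2\angle(P)/\pi$ quadrants, and it has discretizations $C_{P,n}$. For $z > 0$, we put
\[
R(z) := (\Delta_\Psi^F + z)^{-1}, \qquad R_n(z) := (n^2\Delta_{\Psi_n}^{F_n} + z)^{-1},
\]
and we define $R_P(z)$, $R_{P,n}(z)$ on $C_P$, $C_{P,n}$ in the same way.

By the locality of the heat kernel and the dilation invariance of the cones (cf. \cite[Appendix A.1]{Fin}, \cite[\S 3]{IK}), as $t \to 0$,
\[
\Tr e^{-t\Delta_\Psi^F} = \frac{\rk A(\Psi)}{4\pi t} + \frac{\rk\, b(\Psi)}{8\sqrt{\pi t}} + \zeta_\Psi^F(0) + h + O(t).
\]
This has the following standard consequences \cite{Vor}. The zeta-regularized determinant $\det(\Delta_\Psi^F + z)$ is entire in $z$, and it is asymptotic to $z^h\det{}'\Delta_\Psi^F$ at $0$. Its logarithm has second derivative $-\Tr R(z)^2$, and as $z \to +\infty$,
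\begin{equation}\label{eq_large_z}
\log\det(\Delta_\Psi^F + z) = \frac{\rk A(\Psi)}{4\pi}(z - z\log z) + \frac{\rk\, b(\Psi)}{4}\sqrt z + (\zeta_\Psi^F(0) + h)\log z + o(1).
\end{equation}

We now recall the Krein formula of \cite{HK}, with a proof covering our setting. Let $v_i$ be the section $(2\nu_i)^{-1/2}r^{-\nu_i}Y_i$, multiplied by a radial cut-off at $P_i$. Let $u$ belong to the span of the domain of $\Delta_\Psi^F$ and of the $v_i$. Solving the radial equation, we see that the component of $u$ along $Y_i$ is $(2\nu_i)^{-1/2}(a_i^-(u)r^{-\nu_i} + a_i^+(u)r^{\nu_i}) + O(r)$. For two such sections, Green's formula reads
\begin{equation}\label{eq_green}
\scal{\Delta u}{u'} - \scal{u}{\Delta u'} = \sum_i\Big(a_i^+(u)\overline{a_i^-(u')} - a_i^-(u)\overline{a_i^+(u')}\Big).
\end{equation}
Put $u_i(z) := v_i - R(z)(\Delta + z)v_i$ and $S_{ji}(z) := a_j^+(u_i(z))$. By \eqref{eq_green}, $\Delta v_i$ is orthogonal to $\ker\Delta_\Psi^F$. Hence $u_i(z)$ and $S(z)$ are holomorphic near $[0,\infty)$, and $S(0) = S$. By \eqref{eq_green} and $\partial_zu_i = -Ru_i$, we also have
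\begin{equation}\label{eq_aplus}
a_i^+(R(z)f) = \scal{f}{u_i(z)}, \qquad S_{ji}'(z) = -\scal{u_i(z)}{u_j(z)}.
\end{equation}
On the cones, the corresponding objects are given by the Bessel function $K_\nu$:
\begin{equation}\label{eq_bessel}
u_i^0(z) = \frac{2(z/4)^{\nu_i/2}}{\sqrt{2\nu_i}\,\Gamma(\nu_i)}K_{\nu_i}(\sqrt z\,r)\,Y_i, \qquad S^0(z) = -{\rm diag}\Big(\frac{\Gamma(1-\nu_i)}{\Gamma(1+\nu_i)}\Big(\frac z4\Big)^{\nu_i}\Big).
\end{equation}
In particular,
\begin{equation}\label{eq_epsS0}
1 - \eps_nS^0(z) = {\rm diag}\big(1 + (z/32n^2)^{\nu_i}\big).
\end{equation}
If $\psi$ is a radial cut-off at $P_i$, then $u_i = \psi u_i^0 - R[\Delta,\psi]u_i^0$. By \eqref{eq_aplus}, it follows that
\begin{equation}\label{eq_SS0}
S(z) - S^0(z) \to 0, \qquad \text{as } z \to +\infty.
\end{equation}
Thus $1 - \eps_nS(z)$ is invertible for all $n$ once $z$ is large.

Consider the Laplacian with the condition $a^- = \eps_na^+$ in place of $a^- = 0$. Denote its resolvent by $R^{\eps_n}$ on $\Psi$, and by $R_P^{\eps_n}$ on $C_P$. By \eqref{eq_aplus}, for large $z$,
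\begin{equation}\label{eq_krein}
\begin{aligned}
&R^{\eps_n}f = Rf + \sum_{i,j}\big[(1 - \eps_nS(z))^{-1}\eps_n\big]_{ij}\scal{f}{u_j(z)}\,u_i(z),\\
&\Tr[R^{\eps_n} - R] = \partial_z\log\det(1 - \eps_nS(z)).
\end{aligned}
\end{equation}
The same formulas hold on the cones for all $z>0$, with $u_i^0$ and $S^0$.

\subsection{Expansions with parameters}\label{sect_tame}

Below, $t$ is a collection of parameters with a weight $\wt t \geq 1$. The weight of $z \geq 1$ is $z$, that of a frequency $p$ is $1 + |p|$, and weights are added when parameters are grouped.

\begin{defn}
A sequence of functions $a_n(t)$ is \emph{tame} if there are functions $a^{(\alpha)}(t)$, $\alpha \in \Ex$, each bounded by a power of $\wt t$ up to a constant, such that for any $N \geq 0$ there are $C, M$ with
\begin{equation}\label{eq_tame}
\Big|a_n(t) - \sum_{\alpha<N}a^{(\alpha)}(t)n^{-\alpha}\Big| \leq Cn^{-N}\wt t^M.
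\end{equation}
It is \emph{even} if only $\alpha \in 2\nat$ occur. We write $a_n \equiv a_n'$ if both sequences are tame and have the same coefficients for $\alpha < 2$. For $t = (t',t'')$, we say that $a_n$ is \emph{rapidly decreasing} in $t''$ if for any $l$ there are $C, M$, independent of $n$, with $|a_n(t)| \leq C\wt{t'}^M\wt{t''}^{-l}$.
\end{defn}

\begin{lem}\label{lem_tame}
a) Sums and products preserve tameness and the relation $\equiv$. If $a_n(t)$ is bounded by a power of $n\wt t$, it suffices to check \eqref{eq_tame} for $\wt t \leq n^{1/10}$.

b) If a tame sequence is rapidly decreasing in $t''$, then so are its coefficients and its rescaled remainders $b_n^\alpha := n^\alpha(a_n - \sum_{\beta<\alpha}a^{(\beta)}n^{-\beta})$. In particular, its expansion can be summed or integrated in $t''$ term by term, with respect to any measure of polynomial growth.

c) If each $z$-derivative of a tame sequence is bounded by a power of $\wt t$ uniformly in $n$, then $\partial_za_n$ is tame, with coefficients $\partial_za^{(\alpha)}$.
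\end{lem}

\begin{proof}
Part a) is immediate. For b) and c), we show by induction on $\alpha$ that $b_n^\alpha$ satisfies the family of bounds assumed for $a_n = b_n^0$. If it does, so does its limit $a^{(\alpha)}$. Let $\alpha' < \alpha''$ be the next two elements of $\Ex$, and put $\delta = \alpha'' - \alpha'$. Then $b_n^{\alpha'} = n^{\alpha'-\alpha}(b_n^\alpha - a^{(\alpha)})$ satisfies all these bounds with an extra factor $n^{\alpha'-\alpha}$. On the other hand, \eqref{eq_tame} gives
\[
b_{n'}^{\alpha'} - b_n^{\alpha'} = O(n^{-\delta}\wt t^M), \qquad n \leq n' \leq 2n.
\]
We interpolate between this estimate and a bound of very high order, giving almost all the weight to the former. In b), we take a weighted geometric mean. In c), we use the Landau--Kolmogorov inequality on $[z,z+1]$. We find that $b_{n'}^{\alpha'} - b_n^{\alpha'}$ satisfies each of the required bounds with an extra factor $n^{-\delta/2}$. A dyadic summation completes the induction.
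\end{proof}

The next lemma will let us move from large $z$ to $z = 0$.

\begin{lem}\label{lem_hol}
Let $f_n$ be holomorphic on discs exhausting $\comp$, and bounded by a power of $n$ on each compact set. Let $0 = \alpha_0 < \alpha_1 < \cdots$ tend to infinity, and suppose that $f_n \sim \sum_jf^{(j)}n^{-\alpha_j}$ uniformly on a compact real interval $I$. Then the $f^{(j)}$ extend to entire functions, and the expansion holds uniformly on compact subsets of $\comp$.
\end{lem}

\begin{proof}
Fix discs $V \Subset V'$ containing $I$. By the two-constants theorem, there is $\delta \in (0,1)$ such that $\sup_V|f| \leq (\sup_I|f|)^\delta(\sup_{V'}|f|)^{1-\delta}$ for holomorphic $f$. Given $N$, choose a linear combination $\tilde f_n$ of $f_n, f_{2n}, \ldots, f_{2^ln}$, with coefficients of sum $1$, which cancels all the terms with $0 < \alpha_j < N$. Then $\tilde f_{n+1} - \tilde f_n$ is $O(n^{-N})$ on $I$ and $O(n^M)$ on $V'$, with $M$ independent of $N$. For large $N$, these differences are summable on $V$. So $f^{(0)}$ extends to $V$, and hence to $\comp$.

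The same argument applies to $n^{\alpha_1}(f_n - f^{(0)})$, and by induction all the $f^{(j)}$ are entire. Finally, $f_n - \sum_{\alpha_j<N}f^{(j)}n^{-\alpha_j}$ is $O(n^{M-\delta N})$ on $V$, and $N$ is arbitrary.
\end{proof}

\subsection{Massive determinants, proofs of Theorems \ref{thm_main}, \ref{thm_second}}\label{sect_main_proof}

We first split $\Tr R_n(z)$ into explicit local terms and a remainder. Throughout, $m^2 = z/n^2$. Let $g(x,y)$ be the convolution kernel of $(\Delta_{\integ^2} + m^2)^{-1}$, and put
\begin{align*}
Z_2(m^2) &:= \frac{1}{\pi^2}\int_0^\pi\!\!\int_0^\pi\log\Big(m^2 + 4\sin^2\frac\theta2 + 4\sin^2\frac{\theta'}2\Big)d\theta\,d\theta',\\
Z_1(m^2) &:= \frac12\arsinh\frac m2 - \frac12\arsinh\sqrt{1 + m^2/4}.
\end{align*}
The Fourier transform gives
\begin{equation}\label{eq_Zder}
Z_2' = g(0,0), \qquad Z_1' = \sum_{y \in \nat+1/2}g(0,2y).
\end{equation}
It is classical that $Z_2(0) = 4G/\pi$. Together with \eqref{eq_g00} below, this yields
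\begin{equation}\label{eq_Z2}
Z_2(m^2) = \frac{4G}{\pi} + m^2\varphi_1(m^2) + m^2\varphi_2(m^2)\log m^2, \qquad \varphi_2(0) = -\frac{1}{4\pi},
\end{equation}
where $\varphi_1$, $\varphi_2$ are holomorphic near $0$.

Let $\Gr_P$ be the inverse of $\Delta + m^2$ on $C_{P,1}$, so that $R_{P,n}(z) = n^{-2}\Gr_P$ after a dilation. We give a side of a quadrant the sign $1$, $-1$ or $0$, according as it is Neumann, Dirichlet or glued. Let $v = (x,y) \in (\nat+\frac12)^2$ lie in a quadrant whose sides $\{y=0\}$, $\{x=0\}$ have signs $b$, $b'$. We set
\[
\Gr^\flat(v) := g(0,0) + b\,g(0,2y) + b'g(2x,0).
\]
In Section \ref{sect_trace}, we prove

\begin{thm}\label{thm_trace}
The sum $\sum_{v}(\tr\Gr_P(v,v) - \rk\,\Gr^\flat(v))$ over $C_{P,1}$ converges absolutely. It equals $Z_P'(m^2)$ for a function $Z_P$ which tends to $0$ at infinity and has, as $m \to 0$, an asymptotic expansion
\[
Z_P(m^2) \sim c_P\log\frac{m^2}{32} + \chi_P\log2 + \sum_{i:\,P_i = P}\log\Big(1 + \Big(\frac{m^2}{32}\Big)^{\nu_i}\Big) + \sum_{\alpha \in \Ex,\ \alpha \geq 2}z_{P,\alpha}m^\alpha.
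\]
The numbers $\chi_P$ satisfy $\sum_P\chi_P = \chi(\Psi,F)$.
\end{thm}

We define the local part and the remainder by
\begin{equation}\label{eq_T}
\begin{aligned}
\mathcal Z_n(z) &:= \rk\big(A(\Psi)n^2Z_2(m^2) + b(\Psi)nZ_1(m^2)\big) + \sum_PZ_P(m^2),\\
T_n(z) &:= \Tr R_n(z) - \partial_z\mathcal Z_n(z).
\end{aligned}
\end{equation}
The next two statements are proved in Section \ref{sect_glue}.

\begin{thm}\label{thm_glue}
There is $z_0 \geq 1$ such that, for $z \geq z_0$, the sequence $T_n(z)$ is tame. If $T^{(0)}$ is its leading coefficient, then
\[
T_n(z) \equiv T^{(0)}(z) + \partial_z\log\frac{\det(1 - \eps_nS(z))}{\det(1 - \eps_nS^0(z))},
\]
and both sides are rapidly decreasing in $z$.
\end{thm}

\begin{prop}\label{prop_conv}
Let $z > 0$.

a) For sections $f, f'$ which are smooth on each closed square, $\scal{R_nf}{f'} \to \scal{Rf}{f'}$. The same holds on $C_P$, for sections which are Schwartz on each closed quadrant.

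b) We have $\Tr R_n = O(\log n)$ and $\Tr R_n^2 \to \Tr R^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $c = c(\Psi,F)$. For fixed $n$, the difference $\log\det(\Delta_{\Psi_n}^{F_n} + m^2) - \mathcal Z_n(z)$ tends to $0$ as $z \to \infty$, and its derivative is $T_n$. Hence
\begin{equation}\label{eq_integrated}
\log\det(\Delta_{\Psi_n}^{F_n} + z/n^2) = \mathcal Z_n(z) - \int_z^\infty T_n(z')dz'.
\end{equation}
We collect the divergent terms of $\mathcal Z_n$ in the function
\begin{multline*}
W_n(z) := \rk A(\Psi)\Big(\frac{4G}{\pi}n^2 + z\varphi_1(z/n^2) - 2z\varphi_2(z/n^2)\log n\Big)\\
- \frac{\rk\, b(\Psi)n}{2}\arsinh\sqrt{1 + z/4n^2} - c\log(32n^2) + \chi(\Psi,F)\log2.
\end{multline*}
It is holomorphic on a disc with radius of order $n^2$, and so is
\[
\mathcal D_n(z) := e^{-W_n(z)}\det(\Delta_{\Psi_n}^{F_n} + z/n^2).
\]
By \eqref{eq_epsS0}, \eqref{eq_Z2}, \eqref{eq_integrated} and Theorem \ref{thm_trace}, locally uniformly in $z \geq z_0$,
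\begin{multline}\label{eq_logD}
\log\mathcal D_n(z) \sim \rk A(\Psi)\,z\varphi_2(z/n^2)\log z + \frac{\rk\, b(\Psi)n}{2}\arsinh\frac{\sqrt z}{2n} + c\log z\\
+ \log\det(1 - \eps_nS^0(z)) + \sum_P\sum_{\alpha \geq 2}z_{P,\alpha}z^{\alpha/2}n^{-\alpha} - \int_z^\infty T_n(z')dz'.
\end{multline}
The first two terms are power series in $n^{-2}$, and the integral can be expanded by Theorem \ref{thm_glue} and Lemma \ref{lem_tame}b). We obtain, for $z \geq z_0$,
\begin{equation}\label{eq_Dexp}
\mathcal D_n(z) \sim \sum_{\alpha \in \Ex}\mathcal D^{(\alpha)}(z)n^{-\alpha}.
\end{equation}

For complex $z$, we have
\[
|\mathcal D_n(z)| \leq \mathcal D_n(z_0)\exp\big(|z - z_0|\Tr R_n(z_0) + |W_n(z) - W_n(z_0)|\big).
\]
By Proposition \ref{prop_conv}b), this is bounded by a power of $n$ on compact sets. So Lemma \ref{lem_hol} shows that \eqref{eq_Dexp} holds locally uniformly on $\comp$, with entire coefficients.

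We now identify $\mathcal D^{(0)}$. By \eqref{eq_logD}, as $z \to +\infty$,
\[
\log\mathcal D^{(0)}(z) = -\frac{\rk A(\Psi)}{4\pi}z\log z + \frac{\rk\, b(\Psi)}{4}\sqrt z + c\log z + o(1).
\]
Also, $(\log\mathcal D_n)'' = -\Tr R_n^2 - W_n''$ converges boundedly to $-\Tr R^2$ on compact subsets of $[z_0,\infty)$. Therefore $\log\mathcal D^{(0)}(z) - \log\det(\Delta_\Psi^F + z)$ is an affine function of $z$. Comparison with \eqref{eq_large_z} gives
\begin{equation}\label{eq_D0}
c = \zeta_\Psi^F(0) + h, \qquad \mathcal D^{(0)}(z) = e^{-\rk A(\Psi)z/4\pi}\det(\Delta_\Psi^F + z).
\end{equation}

Finally, take the coefficient of $z^h$ in \eqref{eq_Dexp}, by Cauchy's formula. On the left, it is $n^{-2h}e^{-W_n(0)}\det{}'\Delta_{\Psi_n}^{F_n}$. By \eqref{eq_ren} and \eqref{eq_D0}, the logarithm of this number is
\[
\lren - (\chi(\Psi,F) - 5c)\log2.
\]
On the right, the leading term is $\det{}'\Delta_\Psi^F > 0$. As $\Ex$ is closed under addition, taking logarithms yields \eqref{eq_main}.
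\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_second}]
Insert Theorem \ref{thm_glue} into \eqref{eq_logD} and integrate, using \eqref{eq_SS0}. The terms containing $S^0$ cancel, and for $z \geq z_0$ we get
\[
\mathcal D_n(z) = \mathcal D^{(0)}(z)\det(1 - \eps_nS(z)) + O(n^{-2}).
\]
Here $\det(1 - \eps_nS(z))$ is a finite sum $\sum_\alpha s_\alpha(z)n^{-\alpha}$, with $s_\alpha$ holomorphic near $[0,\infty)$. So $\mathcal D^{(\alpha)} = \mathcal D^{(0)}s_\alpha$ for $\alpha < 2$, first for $z \geq z_0$ and then near $0$ by analytic continuation. We conclude by taking the coefficient of $z^h$ as before.
\end{proof}

\subsection{The rate of convergence, proofs of Corollaries \ref{cor_rate}, \ref{cor_polygon}}\label{sect_rate}

\begin{proof}[Proof of Corollary \ref{cor_rate}]
The upper bound follows from \eqref{eq_second}. In the examples, the smallest positive exponent at the central vertex $P$ is $2/\kappa$, respectively $4/\kappa$, and the exponents at the other vertices are integers. By \eqref{eq_second}, it suffices to show that $S_{ii} > 0$ for all $i$.

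Regard $\Psi$ as a subset of $C_P$, and let $\Sigma$ be the curve separating it from its complement, with the normal derivative $\partial_\perp$ pointing out of $\Psi$. Put $u = (2\nu_i)^{-1/2}r^{-\nu_i}Y_i$ and $v = u_i - u$. Then $v$ is harmonic with finite energy, and $\partial_\perp v = -\partial_\perp u$ on $\Sigma$. Green's formula gives
\[
S_{ii} = \int_\Sigma(\bar u\,\partial_\perp v - v\,\partial_\perp\bar u) = \int_\Sigma(v\,\partial_\perp\bar v - \bar u\,\partial_\perp u) = \int_\Psi|\nabla v|^2 + \int_{C_P\setminus\Psi}|\nabla u|^2 > 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_polygon}]
The polygon has $l + 4$ convex corners. Thus $\chi = h = 1$, $c = \frac14 + \frac{l}{36}$, and all $\nu_i$ equal $2/3$. Apply \eqref{eq_second} and divide the determinant by the number $A(\Omega)n^2$ of vertices. The $L$-shape is the case $\kappa = 3$ of the previous proof.
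\end{proof}

\section{From the cones to the surface}\label{sect_glue}

In this section, we prove Proposition \ref{prop_conv}, and we reduce Theorem \ref{thm_glue} to a statement about cones. A \emph{test family} on $C_P$ is a family of sections, depending on parameters $t$, with two properties: the sections vanish on a fixed neighborhood of the tip, and their Schwartz seminorms on each closed quadrant are bounded by powers of $\wt t$. In Section \ref{sect_resolvent}, we prove

\begin{thm}\label{thm_cone}
For test families $f, f'$, for $z \geq 1$ and for $l = 1, 2$, we have
\[
\scal{R_{P,n}(z)^lf}{f'} \equiv \scal{R_P^{\eps_n}(z)^lf}{f'}.
\]
In particular, the left-hand side is tame.
\end{thm}

\subsection{Convergence of resolvents, a proof of Proposition \ref{prop_conv}}

The sections $R_nf$ have bounded norm and bounded energy. View them and their difference quotients as step functions. Along a subsequence, they converge weakly to an $H^1$-section $u$ and to its derivatives. Odd reflection shows that $u$ vanishes on the Dirichlet boundary. Passing to the limit, we get $\scal{\nabla u}{\nabla v} + z\scal uv = \scal fv$ for all smooth $v$ vanishing near the vertices and near the Dirichlet boundary. Such $v$ are dense in the form domain, so $u = Rf$. The same argument works on $C_P$, and a) follows.

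For b), identify the sections over $\Psi_n$ isometrically with the span of $\cos(\pi jx)\cos(\pi ly)$, $0 \leq j,l < n$, on each square, in a flat frame. Let $N_n^2$ be the analogue of $R_n$ for the disjoint union of the squares with Neumann conditions. The positive operator $N_n$ is diagonal, with convergent entries bounded by $(4j^2 + 4l^2 + z)^{-1/2}$. So it converges in the Schatten $4$-norm, and $\Tr N_n^2 = O(\log n)$.

By \eqref{eq_form}, $0 \leq R_n \leq N_n^2$. This gives the first claim, and shows that $R_n = N_nX_nN_n$ with $0 \leq X_n \leq 1$. By a), the matrix entries of $X_n$ converge. Hence $R_n$ converges in the Hilbert--Schmidt norm, and its limit is $R$. \qed

\subsection{The parametrix, a proof of Theorem \ref{thm_glue}}

Our aim is to express $T_n$ through matrix entries of the $R_{P,n}$ between sections supported away from the tips. All cut-off functions below are smooth, constant near the vertices, and have a smooth even extension across the boundary.

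\medskip
\noindent\emph{Step 1: an exact identity.} Fix a smooth $\rho : [0,\infty) \to [0,1]$, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$, with $\rho(x) + \rho(1-x) = 1$ on $[0,1]$. Define $\phi_P := \rho(x)\rho(y)$ on each quadrant of $C_P$. The union of the squares $[0,1)^2$ of $C_P$ maps to $\Psi$ by a local isometry, and the push-forwards of the $\phi_P$ add up to $1$. Split each $\phi_P$ into finitely many cut-offs $\phi_j$, and choose cut-offs $\psi_j$ equal to $1$ near ${\rm supp}\,\phi_j$, so that a neighborhood of ${\rm supp}\,\psi_j$ embeds in $\Psi$.

Let $L := n^2\Delta_{\Psi_n}^{F_n} + z$. Let $L_0$ be the same operator on the disjoint union of cones, one for each $j$, and let $R_0 := L_0^{-1}$. Put
\[
If := (\phi_jf)_j, \qquad J(f_j)_j := \sum_j\psi_jf_j, \qquad B := LJ - JL_0, \qquad B' := IL - L_0I.
\]
Then $JI = 1$. The components of $B$ and $B'$ are $[L,\psi_j]$ and $[\phi_j,L]$. They do not depend on $z$ and vanish near the vertices. Moreover, $[L,\psi_j]$ is supported at a positive distance from ${\rm supp}\,\phi_j$. With $Q := JR_0I$ and $X := BR_0I$, we have
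\begin{equation}\label{eq_param}
Q = R_n(1 + X), \qquad IR_n = R_0(I - B'R_n).
\end{equation}
Since $\Tr[R_n - Q] = -\Tr[BR_0IR_n]$, we deduce
\begin{equation}\label{eq_trace_id}
\Tr R_n = \sum_P\Tr[\phi_PR_{P,n}] - \Tr[BR_0^2I] + \Tr[BR_0^2B'R_n].
\end{equation}

\medskip
\noindent\emph{Step 2: matrices.} On $\Psi$, choose finitely many cut-offs $\chi_i$, each supported in a flat disc or in a half-disc centered on the boundary. We take their diameters smaller than $\frac1{10}$ and smaller than a tenth of their distance to the vertices. We require that $\sum\chi_i^2 \leq 1$, with equality outside a small neighborhood of the vertices near which all $\phi_j$, $\psi_j$ are constant. On each $C_P$ we make the same choice, with infinitely many $\chi_i$ having bounded overlap and uniformly bounded derivatives.

In flat coordinates along the lattice, let $f_w$ run over the products of $\chi_i$, a vector of a flat orthonormal frame, and a function $e^{2\pi\imun(l_1x + l_2y)}$, $l_1,l_2 \in \integ$. In a half-disc $\{y \geq 0\}$, replace the factor $e^{2\pi\imun l_2y}$ by $\sqrt2\cos(\pi(l_2+\frac12)y)$ or $\sqrt2\sin(\pi(l_2+\frac12)y)$, $l_2 \in \nat$, according to the boundary condition. The weight $\wt w$ is $1 + |l_1| + |l_2|$ plus the distance from the disc to the vertices.

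For given $n$, keep only the frequencies in $(-\frac n2,\frac n2]$, or in $[0,n)$ for the cosines and sines. Then $\sum_w\scal{f}{f_w}f_w = \sum_i\chi_i^2f$ on the graph. For an operator $O$, put $\widehat O(w,w') := \scal{Of_{w'}}{f_w}$ for these indices, and $0$ for the others. As $B$, $B'$ vanish near the vertices,
\begin{equation}\label{eq_hat}
\widehat Q = \widehat{R_n}(1 + \widehat X), \quad \Tr[BR_0^2I] = \Tr\widehat{BR_0^2I}, \quad \Tr[BR_0^2B'R_n] = \Tr\big[\widehat{BR_0^2B'}\,\widehat{R_n}\big].
\end{equation}
By Taylor's formula, $B^*f_w$ and $B'f_w$ have expansions in powers of $n^{-2}$ whose coefficients are test families, with remainders of norm $O(n^{-N}\wt w^M)$. Since $\|R_0\| \leq 1$, Theorem \ref{thm_cone} shows that the matrices of $Q$, $X$, $BR_0^2I$ and $BR_0^2B'$ are tame in $(z,w,w')$.

\medskip
\noindent\emph{Step 3: decay.} We claim that the last three matrices are rapidly decreasing in $(z,w,w')$. We use the Combes--Thomas argument. Let $V, V' \subset C_P$ be at distance at least $\delta$, and define $s>0$ by $\cosh(s/n) = 1 + z/8n^2$. After conjugation by $e^{s\,{\rm dist}(\cdot,V')}$, the real part of $n^2\Delta + z$ is still at least $z/2$. As $e^{s/n} \geq 1 + \sqrt z/2n$, we get, for $l = 1,2$ and $n\delta \geq N$,
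\begin{equation}\label{eq_CT}
\|1_VR_{P,n}^l1_{V'}\| \leq 4e^{-s\delta} \leq 4\big(1 + \delta\sqrt z/2N\big)^{-N}.
\end{equation}
Off the diagonal, the kernel of $R_{P,n}^l$ is annihilated in each variable by $(n^2\Delta + z)^l$. On our discs, and on our half-discs after reflection, this operator has constant coefficients. Apply the discrete Caccioppoli inequality repeatedly, to the operator and then to its adjoint. It shows that \eqref{eq_CT} survives, on slightly smaller sets and up to a power of $z$, after composition on both sides with any fixed number of difference quotients. Summation by parts converts these into negative powers of the frequencies. This proves the claim.

By Lemma \ref{lem_tame}b), $\widehat X$ has an expansion in the operator norm of $\ell^2$, uniformly in $z$. Choose $z_0$ such that $\|\widehat X\| \leq \frac12$ for $z \geq z_0$. Then $(1 + \widehat X)^{-1}$ has such an expansion too. The matrix
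\[
(1 + \widehat X)^{-1} - 1 = -\widehat X + \widehat X(1 + \widehat X)^{-1}\widehat X
\]
is therefore tame and rapidly decreasing. By \eqref{eq_hat} and Lemma \ref{lem_tame}, $\widehat{R_n}$ is tame, and the last two terms of \eqref{eq_trace_id} are tame and rapidly decreasing in $z$.

\medskip
\noindent\emph{Step 4: removing $\phi_P$.} To a cut-off $\chi_i$ on $C_P$, attach the nearest of the rays bounding the quadrants. Let $R_{i,n}$ be the resolvent on the plane if this ray is glued, and on the half-plane with the same boundary condition otherwise. The cone coincides with this model on a neighborhood of ${\rm supp}\,\chi_i$ whose width is proportional to the distance to the tip. If $\psi$ is a cut-off to that neighborhood, then
\[
\chi_i(R_{P,n} - R_{i,n})\chi_i = -\chi_iR_{P,n}[n^2\Delta,\psi]R_{i,n}\chi_i.
\]
So, as in Step 3, the terms of the sum
\[
T_{P,n} := \sum_w\scal{(R_{P,n} - R_{i(w),n})f_w}{(1 - \phi_P)f_w}
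\]
are rapidly decreasing in $(z,w)$. They are tame by Theorem \ref{thm_cone}, since the plane and the half-plane are cones with integer exponents. Thus $T_{P,n}$ is tame and rapidly decreasing in $z$.

Now add and subtract $\rk\,\Gr^\flat$ in $\Tr[\phi_PR_{P,n}]$. By \eqref{eq_Zder}, Theorem \ref{thm_trace} and \eqref{eq_trace_id}, we get
\begin{equation}\label{eq_Tformula}
T_n = -\Tr[BR_0^2I] + \Tr[BR_0^2B'R_n] - \sum_PT_{P,n} + T_n^\flat.
\end{equation}
Here $T_n^\flat$ is a finite sum of expressions
\begin{equation}\label{eq_tail}
n^{-2}\sum_{x,y \in (\nat+1/2)/n}f(x,y)\,g(0,2ny),
\end{equation}
where $f$ is smooth on the closed quadrant, has bounded derivatives, and is supported in $\{y \geq \delta(1+x)\}$ for some $\delta>0$. These expressions have two sources. First, completing the sum in \eqref{eq_Zder} along a boundary ray gives $f = \pm\rk\rho(x)(1 - \rho(y))$. Second, on ${\rm supp}\,\chi_i$, the diagonal of $n^2R_{i,n}$ differs from $\Gr^\flat$ only by the reflection in the other side of the quadrant. By Lemma \ref{lem_EM}c) below, $T_n^\flat$ is tame, even and rapidly decreasing in $z$. We conclude that $T_n$ is tame and rapidly decreasing.

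\medskip
\noindent\emph{Step 5: the terms with $\alpha<2$.} Repeat the construction in the continuum, keeping all the frequencies, with $R^{\eps_n}$ and $R_P^{\eps_n}$ in place of $R_n$ and $R_{P,n}$. The cut-offs respect the condition $a^- = \eps_na^+$, so \eqref{eq_param} and \eqref{eq_hat} remain true. The operator $X$ takes values in smooth sections supported away from the vertices, and so it is of trace class. The decay estimates hold for $R_P$ by the same proof. They hold for $R_P^{\eps_n} - R_P$, uniformly in $n$, by \eqref{eq_bessel}, \eqref{eq_epsS0} and \eqref{eq_krein}.

Increase $z_0$ if necessary, and define $T^{\eps_n}$ by the right-hand side of \eqref{eq_Tformula} for these operators, with $T_n^\flat$ replaced by its limit. This sequence is tame and rapidly decreasing. All the operations in Steps 2--4 preserve the relation $\equiv$, so Theorem \ref{thm_cone} gives $T_n \equiv T^{\eps_n}$. The common leading coefficient $T^{(0)}$ is obtained by replacing $\eps_n$ with $0$.

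The first two terms of $T^{\eps_n}$ add up to $\Tr[R^{\eps_n} - JR_0^{\eps_n}I]$. Hence
\[
T^{\eps_n} - T^{(0)} = \Tr[R^{\eps_n} - R] - \sum_P\Tr\big[\phi_P(R_P^{\eps_n} - R_P)\big] - \sum_P\Tr\big[(1-\phi_P)(R_P^{\eps_n} - R_P)\big].
\]
Theorem \ref{thm_glue} now follows from \eqref{eq_krein}. \qed

\section{Fourier analysis on the discrete cone}\label{sect_cone}

Here we prove Theorems \ref{thm_trace} and \ref{thm_cone}. In Section \ref{sect_diag}, we cut the cone into quadrants and diagonalize the operator which glues them back. Its eigenvalues give the trace in Section \ref{sect_trace}, and its eigenfunctions give the resolvent in Section \ref{sect_resolvent}.

\subsection{Spectrum of the gluing operator}\label{sect_diag}

We work on $C_{P,1}$. Number the quadrants $1,\ldots,\kappa$ and the rays $0,\ldots,\kappa$, so that the sides $\{y=0\}$, $\{x=0\}$ of the $i$-th quadrant are the rays $i-1$, $i$. Let $b_i$ be the sign of the $i$-th ray. Trivialize $F$ along the quadrants in this order. If $P$ is interior, the rays $0$ and $\kappa$ are glued by $U_P$.

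Let $E$ be the space of sequences $e = (e_0,\ldots,e_\kappa)$ in $\comp^{\rk}$ which vanish at the Neumann rays, and which satisfy $e_\kappa = U_Pe_0$ if $P$ is interior. Define a norm and a Hermitian operator $\Ad$ on $E$ by
\[
|e|^2 := \frac12\sum_{i=1}^\kappa(|e_{i-1}|^2 + |e_i|^2), \qquad \scal{\Ad e}{e} := \sum_{i=1}^\kappa\Re\scal{e_{i-1}}{e_i}.
\]
Thus $(\Ad e)_i = (e_{i-1} + e_{i+1})/2$, with even reflection at a Dirichlet end. The eigenvectors of $\Ad$ are exponentials, sines or cosines. Its eigenvalues are $a = \cos(\pi\nu/2)$, where
\begin{equation}\label{eq_list}
\begin{array}{lll}
\text{interior vertex:} & \nu = 4(j+\lambda)/\kappa, & 0 \leq j < \kappa,\\
\text{Neumann--Neumann:} & \nu = 2j/\kappa, & 0 < j < \kappa,\\
\text{Dirichlet--Dirichlet:} & \nu = 2j/\kappa, & 0 \leq j \leq \kappa,\\
\text{Dirichlet--Neumann:} & \nu = (2j+1)/\kappa, & 0 \leq j < \kappa.
\end{array}
\end{equation}
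In the first line, $\lambda$ is as in \eqref{eq_cP}, and in the other lines the multiplicity is $\rk$. Replacing $\nu$ by $4 - \nu$ if needed, we take $\nu \in [0,2]$. The values in $(0,2)$ are then exactly the exponents at $P$ in this interval, with the same multiplicities. For each of them, $4 - \nu$ is an exponent as well.

Let $\Gr^N$ be the inverse of $\Delta + m^2$ on a Neumann quadrant, or on a disjoint union of them. Let $\tau_0$, $\tau_1$ be the restrictions to the row $\{y = \frac12\}$ and to the column $\{x = \frac12\}$. For a section $f = (f_1,\ldots,f_\kappa)$, define $df \in E\otimes\ell^2(\nat+\frac12)$ by
\[
\scal{df}{e} := \sum_{i=1}^\kappa\big(\scal{\tau_0f_i}{e_{i-1}} - \scal{\tau_1f_i}{e_i}\big), \qquad e \in E.
\]
Then $\|df\|^2$ is the part of \eqref{eq_form} coming from the glued rays and the Dirichlet rays. So the Laplacian of the cone is that of the Neumann quadrants plus $d^*d$. With $\Pi := d\,\Gr^N$, the resolvent identity gives
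\begin{equation}\label{eq_wood}
\Gr_P = \Gr^N - \Pi^*\mathcal M^{-1}\Pi, \qquad \mathcal M := 1 + d\,\Gr^Nd^* = 1\otimes D - 2\Ad\otimes H,
\end{equation}
where $D := 1 + 2\tau_0\Gr^N\tau_0^*$ and $H := \tau_1\Gr^N\tau_0^* = \tau_0\Gr^N\tau_1^*$.

We identify $\ell^2(\nat+\frac12)$ with $L^2(0,\pi)$ by the unitary transform with kernel $\sqrt{2/\pi}\cos(\theta x)$. Put $\mu := m^2/4$, and define $\gamma = \gamma(\theta) > 0$ by
\[
\sinh^2(\gamma/2) = \sin^2(\theta/2) + \mu.
\]
After this transform in $x$, the kernel of $\Gr^N$ in $y$ is $(e^{-\gamma|y-y'|} + e^{-\gamma(y+y')})/(2\sinh\gamma)$. Hence
\begin{equation}\label{eq_poisson}
(\tau_0\Gr^Nf)(\theta) = \sqrt{\frac2\pi}\sum_{x,y}f(x,y)\frac{\cos(\theta x)e^{-\gamma y}}{2\sinh(\gamma/2)}, \qquad D = \coth\frac\gamma2.
\end{equation}
Transforming in both variables, we find the kernel of $H$:
\begin{equation}\label{eq_H}
H(\theta,\theta') = \frac{1}{2\pi}\cdot\frac{\cos(\theta/2)\cos(\theta'/2)}{\sin^2(\theta/2) + \sin^2(\theta'/2) + \mu}.
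\end{equation}

Let $K$, $K'$ be the complete elliptic integrals of the moduli $k := (1+\mu)^{-1}$ and $k' := \sqrt{1-k^2}$. The facts about elliptic and theta functions used below can be found in \cite[Chapters 21, 22]{WW}. We set
\begin{equation}\label{eq_sigma}
\beta := \frac{\pi}{2kK'}, \qquad \ell := \frac{\pi K}{2K'}, \qquad q := e^{-2\ell}, \qquad \sigma(\theta) := \beta\int_0^\theta\frac{d\theta}{\sinh\gamma}.
\end{equation}

\begin{prop}\label{prop_diag}
The function $\sigma$ maps $[0,\pi]$ onto $[0,\ell]$. Transfer $M := D^{-1/2}HD^{-1/2}$ unitarily to $L^2((0,\ell),d\sigma)$ by this change of variable. Then
\[
M\cos(\xi_j\sigma) = \frac{\cos(\xi_j\sigma)}{2\cosh(\pi\xi_j/2)}, \qquad \xi_j := \Big(j+\frac12\Big)\frac\pi\ell, \quad j \in \nat.
\]
\end{prop}

\begin{proof}
Define $v \in [0,K]$ by the first of the following formulas, in which the modulus is $k$. The other three follow from it by direct computation:
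\[
\sn v = \frac{\sin(\theta/2)}{\sqrt k\sinh(\gamma/2)}, \quad \cn v = \frac{\sqrt\mu\cos(\theta/2)}{\sinh(\gamma/2)}, \quad \dn v = \sqrt{k\mu}\coth\frac\gamma2, \quad \frac{dv}{d\theta} = \frac{1}{k\sinh\gamma}.
\]
So $\sigma = \pi v/2K'$. By \eqref{eq_poisson}, \eqref{eq_H} and the addition formula, the kernel of $M$ on $L^2(dv)$ is
\[
2k\sinh\frac\gamma2\sinh\frac{\gamma'}2\,H(\theta,\theta') = \frac k\pi\cdot\frac{\cn v\cn v'}{1 - k^2\sn^2v\sn^2v'} = \frac{k}{2\pi}\big(\cn(v-v') + \cn(v+v')\big).
\]
It remains to insert the Fourier series
\[
\cn v = \frac{\pi}{kK}\sum_{j \geq 0}\frac{\cos((j+\frac12)\pi v/K)}{\cosh((j+\frac12)\pi K'/K)}. \qedhere
\]
\end{proof}

The functions $K'$ and $q/k'^2$ are holomorphic in $k'^2$ near $0$, with values $\pi/2$ and $1/16$ there. Also, $k'^2 = m^2(8+m^2)/(4+m^2)^2$. Therefore
\begin{equation}\label{eq_small_m}
\beta, \quad 2k'^2/m^2, \quad 32q/m^2 \qquad \text{are holomorphic in $m^2$ near $0$, and equal to $1$ at $0$.}
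\end{equation}
This is the source of the number $5 = \log_232$ in \eqref{eq_main}. We also get the formula used in \eqref{eq_Z2}:
\begin{equation}\label{eq_g00}
g(0,0) = \frac{1}{2\pi}\int_0^\pi\frac{d\theta}{\sinh\gamma} = -\frac{\log q}{4\pi\beta}.
\end{equation}

\subsection{Theta functions, a proof of Theorem \ref{thm_trace}}\label{sect_trace}

Write $\partial = \partial/\partial(m^2)$, so that $\Pi\Pi^* = -\partial\mathcal M$. By \eqref{eq_H}, the operators $H$ and $\partial H$ have smooth kernels, and so they are of trace class. We split \eqref{eq_wood} as
\[
\Gr_P = \big(\Gr^N - \Pi^*D^{-1}\Pi\big) - \Pi^*(\mathcal M^{-1} - D^{-1})\Pi.
\]
The second operator is of trace class, and
\begin{equation}\label{eq_tr1}
-\Tr\big[\Pi^*(\mathcal M^{-1} - D^{-1})\Pi\big] = \partial\log\det(1 - 2\Ad\otimes M) + 2\Tr[\Ad]\Tr[D^{-1}\partial H].
\end{equation}

Now consider $\Pi^*D^{-1}\Pi$ on the $i$-th quadrant. It is the sum of $(1 - b_{i-1})\Gr^N\tau_0^*D^{-1}\tau_0\Gr^N$, of $(1 - b_i)\Gr^N\tau_1^*D^{-1}\tau_1\Gr^N$, and of cross terms containing both $\tau_0$ and $\tau_1$. The cross terms are present only for an interior vertex with $\kappa = 1$, and in all other cases $\Tr[\Ad] = 0$. Since the kernels of $\Gr^N$ and $D^{-1}$ decay exponentially, the diagonal of the cross terms is absolutely summable, with sum $2\Tr[\Ad]\Tr[D^{-1}\partial H]$. So their contribution cancels the last term of \eqref{eq_tr1}.

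The operator $\Gr^N - 2\Gr^N\tau_0^*D^{-1}\tau_0\Gr^N$ is the resolvent of a quadrant with one Dirichlet side. By the method of images, the diagonal of $\Gr^N\tau_0^*D^{-1}\tau_0\Gr^N$ is therefore $g(0,2y) + g(2x,2y)$. Apart from the cross terms, the diagonal of $\Gr^N - \Pi^*D^{-1}\Pi$ is then
\[
\Gr^\flat(x,y) + (b_{i-1} + b_i - 1)\,g(2x,2y).
\]
By the Fourier transform,
\[
\sum_{x,y \in \nat+1/2}g(2x,2y) = \frac1{16}\Big(\frac1{m^2} - \frac2{m^2+4} + \frac1{m^2+8}\Big) = \frac1{16}\partial\log k'^2.
\]
Thus the first assertion of Theorem \ref{thm_trace} holds with
\begin{equation}\label{eq_ZP}
Z_P := \frac{\rk(b_0 + b_\kappa - \kappa)}{16}\log k'^2 + \log\det(1 - 2\Ad\otimes M).
\end{equation}
As $m \to \infty$, we have $k' \to 1$ and $\Tr M \to 0$, so $Z_P \to 0$.

Let $a = \cos(\pi\nu/2)$. By Proposition \ref{prop_diag} and Jacobi's triple product, $\det(1 - 2aM)$ is proportional, as a function of $\nu$, to $\sum_{l \in \integ}(-1)^le^{-\pi^2l^2/4\ell}\cos(\pi l\nu/2)$. It equals $1$ for $\nu=1$. Poisson summation then gives
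\[
\det(1 - 2aM) = \frac{\Theta(\nu)}{\Theta(1)}, \qquad \Theta(\nu) := q^{(2-\nu)^2/8}\sum_{l \in \integ}q^{l\nu + 2l(l-1)}.
\]
The last sum is $1 + q^\nu + O(q^2)$, which tends to $2$ if $\nu = 0$ and to $1$ otherwise. All the powers of $q$ in it belong to $\frac12\Ex$. By \eqref{eq_small_m} and \eqref{eq_ZP}, we get the required expansion, with
\begin{align*}
c_P &= \frac{\rk(b_0 + b_\kappa - \kappa)}{16} + \sum_\nu\frac{(2-\nu)^2 - 1}{8},\\
\chi_P &= \frac{\rk(b_0 + b_\kappa - \kappa)}{4} + \dim\ker(\Ad - 1).
\end{align*}
Summing the squares over the list \eqref{eq_list} turns the first formula into \eqref{eq_cP}. The second one gives $\chi_P = \rk(1 - \kappa/4) - {\rm rk}(U_P - 1)$ at an interior vertex. At a boundary vertex it gives $\rk(2-\kappa)/4$, decreased by $\rk/2$ if the condition changes. By the Gauss--Bonnet formula, these numbers add up to \eqref{eq_chi}. \qed

\subsection{The resolvent of the cone, a proof of Theorem \ref{thm_cone}}\label{sect_resolvent}

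We return to the mesh $1/n$, so that $x,y \in (\nat+\frac12)/n$, and we put $p := n\theta$, $\omega := n\gamma$. Functions of $p$ are extended by zero for $p > \pi n$. For $z + p \leq n^{1/10}$, Taylor's formula and \eqref{eq_small_m} give even expansions of the form \eqref{eq_tame} for $\omega$, $n\sinh\gamma$, $\beta$, $\sigma$ and $n^2q/z$. Their limits are
\begin{equation}\label{eq_limits}
\omega,\ n\sinh\gamma \to \sqrt{p^2+z}, \qquad \beta \to 1, \qquad \sigma \to \arsinh(p/\sqrt z), \qquad n^2q/z \to 1/32.
\end{equation}

\begin{lem}\label{lem_EM}
Let $f,f'$ be test families on a single quadrant. The following sequences are tame and even.

a) The sum $n^{-2}\sum_{x,y}f(x,y)\cos(px)e^{-\omega y}$. It is also rapidly decreasing in $p$.

b) The products $\scal{R_n^Nf}{f'}$ and $\scal{R_n^Df}{f'}$, where $R_n^N$, $R_n^D$ are the resolvents of the quadrant with two Neumann, respectively two Dirichlet sides.

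c) The sum \eqref{eq_tail}, for a function $f$ as described there. It is also rapidly decreasing in $z$.
\end{lem}

\begin{proof}
a) First treat $\omega \geq \frac12$ as a free parameter. The Euler--Maclaurin formula for the midpoint rule gives an expansion in powers of $n^{-2}$. Its coefficients, their derivatives in $\omega$, and its remainders are polynomially bounded. We then substitute the expansion of $\omega$.

For the decay, write $f = f_1 + f_2$, where $f_1$ vanishes for $x < \delta$ and $f_2$ vanishes for $y < \delta$. For $f_1$, each summation by parts in $x$ gains a factor $(2n\sin(p/2n))^{-1} \leq \pi/2p$. For $f_2$, we use $\omega \geq p/2$.

b) By the same splitting and by symmetry, we may assume that $f$ vanishes for $x < \delta$. Put $\tilde f(p,y) := n^{-1}\sum_xf(x,y)\cos(px)$, with the sine in the Dirichlet case. The product in question is
\[
\frac2\pi\int_0^{\pi n}n^{-2}\sum_{y,y'}\tilde f(p,y)\overline{\tilde f'(p,y')}\,\frac{e^{-\omega|y-y'|} \pm e^{-\omega(y+y')}}{2n\sinh\gamma}\,dp.
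\]
Apply the Euler--Maclaurin formula in $y'$ on $[0,y]$ and on $[y,\infty)$, giving the point $y$ the weight $\frac12$ in each part. At $0$ we have the midpoint rule and at $y$ the trapezoidal rule, so only even powers of $1/n$ occur. The other three sums are midpoint sums. The integrand is thus tame and even. It is rapidly decreasing in $p$ as in a), and Lemma \ref{lem_tame}b) applies.

c) We have $g(0,2ny) = \frac1{2\pi}\int_0^{\pi n}e^{-2\omega y}(n\sinh\gamma)^{-1}dp$. The function $fe^{-2\omega y}$ is Schwartz on the quadrant, and we expand its sum as in a). This sum is $O(e^{-\delta\omega})$. It is rapidly decreasing in $(p,z)$, because $\omega \geq p/2$ and $e^\gamma \geq 1 + \sqrt z/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cone}]
The right-hand side is tame by \eqref{eq_bessel}, \eqref{eq_epsS0} and \eqref{eq_krein}. Since the square of a resolvent is minus its derivative, and $\|\partial_z^jR_{P,n}\| \leq j!$, Lemma \ref{lem_tame}c) reduces the statement to $l = 1$. By Lemma \ref{lem_tame}a), we may assume that $z \leq n^{1/10}$.

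\medskip
\noindent\emph{Step 1: an exact formula.} Define the $E$-valued function $\Phi_f$ of $p$, or equivalently of $\sigma$, by
\[
\scal{\Phi_f}{e} := n^{-2}\sum_{i=1}^\kappa\sum_{x,y}\Big(\scal{f_i(x,y)}{e_{i-1}}\cos(px)e^{-\omega y} - \scal{f_i(x,y)}{e_i}\cos(py)e^{-\omega x}\Big).
\]
From \eqref{eq_wood}, \eqref{eq_poisson} and \eqref{eq_sigma}, we obtain
\begin{equation}\label{eq_exact}
\scal{R_{P,n}f}{f'} = \scal{R_n^Nf}{f'} - \frac1{\pi\beta}\sum_e\Big\langle(1 - 2aM)^{-1}\scal{\Phi_f}{e},\ \scal{\Phi_{f'}}{e}\Big\rangle_{L^2(0,\ell)}.
\end{equation}
Here $e$ runs over an orthonormal eigenbasis of $\Ad$, with eigenvalues $a = \cos(\pi\nu/2)$. The first term is tame and even by Lemma \ref{lem_EM}b).

\medskip
\noindent\emph{Step 2: the eigenvalues $a = \pm1$.} These are the terms which could produce logarithms, and we reduce them to a single quadrant. As $\sum_i|e_i - ae_{i-1}|^2 = 2\scal{(1 - a\Ad)e}{e} = 0$, we have $e_i = ae_{i-1}$. Hence $\scal{\Pi f}{e} = \tau_0\Gr^Nf^\sharp$, where
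\[
f^\sharp(x,y) := \sum_i\scal{f_i(x,y) - af_i(y,x)}{e_{i-1}}
\]
is a scalar test family with $f^\sharp(y,x) = -af^\sharp(x,y)$. For the quadrant with two Dirichlet sides, the unit eigenvectors of $\Ad$ are $(1,a)$ and $(1,-a)$. The components of $\Pi f^\sharp$ along them are $2\tau_0\Gr^Nf^\sharp$ and $0$. By \eqref{eq_wood} for this quadrant, the contribution of $e$ to \eqref{eq_exact} is $\frac14\scal{(R_n^D - R_n^N)f^\sharp}{f'^\sharp}$. It is tame and even by Lemma \ref{lem_EM}b).

\medskip
\noindent\emph{Step 3: the eigenvalues $|a| < 1$.} Extend functions on $(0,\ell)$ to even, $2\ell$-antiperiodic functions on $\real$. By Proposition \ref{prop_diag}, $(1 - 2aM)^{-1} - 1$ is then the convolution with
\[
\eta(s) := \frac1{2\pi}\int_\real\frac{a\cos(\xi s)}{\cosh(\pi\xi/2) - a}\,d\xi = \frac2\pi\cot\frac{\pi\nu}2\cdot\frac{\sinh((2-\nu)s)}{\sinh(2s)},
\]
where the integral is computed by residues. So its kernel on $(0,\ell)$ is
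\begin{equation}\label{eq_images}
\sum_{j \in \integ}(-1)^j\big(\eta(\sigma - \sigma' + 2j\ell) + \eta(\sigma + \sigma' + 2j\ell)\big),
\end{equation}
which is bounded uniformly in $n$. We check that it is tame in $(z,p,p')$, and for this we may assume that $z + p + p' \leq n^{1/10}$.

The term $j = 0$ is tame and even, since all the derivatives of $\eta$ are bounded. For $j \neq 0$, \eqref{eq_limits} shows that $|\sigma \pm \sigma' + 2j\ell| \geq |j|\log n$. We use the series
\[
\eta(s) = \frac2\pi\cot\frac{\pi\nu}2\sum_{i \geq 0}\big(e^{-(\nu+4i)|s|} - e^{-(4-\nu+4i)|s|}\big), \qquad s \neq 0.
\]
Modulo $O(n^{-N})$, only finitely many pairs $(i,j)$ contribute. Each of them gives terms of the form $q^{|j|\nu'}e^{\pm\nu'\sigma\pm\nu'\sigma'}$, with $\nu' = \nu + 4i$ or $\nu' = 4 - \nu + 4i$. Such a term is $n^{-2|j|\nu'}$ times an even tame sequence, and $2|j|\nu' \in \Ex$. So \eqref{eq_images} is tame.

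Now write $d\sigma = \beta\,dp/(n\sinh\gamma)$ in \eqref{eq_exact}. Lemmas \ref{lem_EM}a) and \ref{lem_tame}b) show that $\scal{R_{P,n}f}{f'}$ is tame. By Proposition \ref{prop_conv}a), its leading coefficient is $\scal{R_Pf}{f'}$.

\medskip
\noindent\emph{Step 4: the terms with $0 < \alpha < 2$.} They come only from $j \neq 0$ and $\nu' = \nu < 1$, and to compute them we may replace the quantities in \eqref{eq_limits} by their limits. With $q_n := z/32n^2$, the relevant part of \eqref{eq_images} is a geometric series, with sum
\[
-\frac8\pi\cot\frac{\pi\nu}2\cdot\frac{q_n^\nu}{1 + q_n^\nu}\cosh(\nu\sigma)\cosh(\nu\sigma').
\]
In the limit, $p = \sqrt z\sinh\sigma$ and $\omega = \sqrt z\cosh\sigma$. For $(x,y) = r(\cos\vartheta,\sin\vartheta)$ inside the quadrant, a shift of the contour in the usual integral for $K_\nu$ gives
\[
\int_0^\infty\cosh(\nu\sigma)\cos(px)e^{-\omega y}d\sigma = K_\nu(\sqrt z\,r)\cos\big(\nu(\tfrac\pi2 - \vartheta)\big).
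\]
As $\nu < 1$, Fubini's theorem applies, and we obtain
\begin{equation}\label{eq_low}
\scal{R_{P,n}f}{f'} \equiv \scal{R_Pf}{f'} + \sum_{e:\ 0<\nu<1}\frac8{\pi^2}\cot\frac{\pi\nu}2\cdot\frac{q_n^\nu}{1 + q_n^\nu}\scal{f}{K_\nu Y_e}\scal{K_\nu Y_e}{f'}.
\end{equation}
Here $K_\nu = K_\nu(\sqrt z\,r)$, and on the $i$-th quadrant
\[
Y_e(\vartheta) := e_{i-1}\cos\big(\nu(\tfrac\pi2 - \vartheta)\big) - e_i\cos(\nu\vartheta).
\]

On the $i$-th ray, the derivative of $Y_e$ from either side is $\nu\sin(\pi\nu/2)e_i$. The equation $\Ad e = ae$ says that $Y_e$ is continuous at the glued rays and vanishes at the Dirichlet rays. So $Y_e$ is an eigensection of the link with exponent $\nu$. Moreover, $|Y_e|^2 + \nu^{-2}|Y_e'|^2$ is constant on each quadrant, which gives
\[
\|Y_e\|^2 = \frac12\int\big(|Y_e|^2 + \nu^{-2}|Y_e'|^2\big) = \frac\pi4\sum_i\big(|e_{i-1}|^2 + |e_i|^2 - 2a\Re\scal{e_{i-1}}{e_i}\big) = \frac\pi2\sin^2\frac{\pi\nu}2\,|e|^2.
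\]
The two eigenspaces have the same dimension. We may therefore assume that the normalized $Y_e$ are the $Y_i$ with $P_i = P$. By \eqref{eq_bessel} and the reflection formula for $\Gamma$, the term of \eqref{eq_low} corresponding to $Y_i$ equals
\[
\frac{2\sin(\pi\nu)}{\pi}\cdot\frac{q_n^\nu}{1 + q_n^\nu}\scal{f}{K_\nu Y_i}\scal{K_\nu Y_i}{f'} = \frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\cdot\frac{(8n^2)^{-\nu}}{1 + q_n^\nu}\scal{f}{u_i^0}\scal{u_i^0}{f'}.
\]
By \eqref{eq_eps}, \eqref{eq_epsS0} and \eqref{eq_krein}, the right-hand side of \eqref{eq_low} is exactly $\scal{R_P^{\eps_n}f}{f'}$.
\end{proof}

\end{document}
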